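\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\scshape Theorem}[section]
\newtheorem{corollary}[theorem]{\scshape Corollary}
\newtheorem{proposition}[theorem]{\scshape Proposition}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\scshape Definition}
\newtheorem{example}[theorem]{\scshape Example}
\newenvironment{stated}[1]{\par\medskip\noindent{\scshape Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}

\title{Diophantine problems in solvable groups\\ of arbitrary derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
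We prove that the Diophantine problem in a finitely generated virtually solvable group $G$ is undecidable unless every finite index subgroup $H$ contains an abelian subgroup $C$ with $|H:CH'|<\infty$. For nilpotent groups this is the known consequence of a theorem of Garreta, Miasnikov and Ovchinnikov and of the solution of Hilbert's tenth problem over rings of integers. Here nothing is assumed about derived length, presentations or verbal width. We also prove undecidability whenever $G$ has a linear quotient in characteristic zero that is not virtually metabelian. If this quotient is virtually polycyclic, then the ring $\Z$ is interpretable in $G$ by equations. One of the two main steps applies to all finitely generated groups: equations with abelianization constraints are undecidable whenever the abelianization does not virtually split.
\end{abstract}

\tableofcontents

\section{Introduction}

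This paper gives a criterion for undecidability of systems of equations in finitely generated solvable groups of any derived length. The criterion asks only whether the abelianization can be lifted, up to finite index, to an abelian subgroup.

The Diophantine problem $\D(G)$ is the problem of deciding which finite systems of equations with coefficients in $G$ can be solved in $G$. Garreta, Miasnikov and Ovchinnikov \cite{GMO} proved that some ring of algebraic integers is interpretable by equations (e-interpretable) in each finitely generated nilpotent group that is not virtually abelian. They deduced the same for finite extensions of these groups and for virtually polycyclic groups that are not virtually metabelian. They also treated finitely generated groups $G$ in which some term $\gamma_i(G)$ of the lower central series is definable by equations and $G/\gamma_i(G)$ is not virtually abelian. Koymans and Pagano \cite{KP}, and Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}, have since shown that $\Z$ is Diophantine in every ring of algebraic integers. All these groups therefore have undecidable Diophantine problem; see \cite{GL,CM}. Undecidability is also known for several explicit families, such as non-abelian free solvable groups \cite{GMO} and many wreath products \cite{KM,CM}.

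The difficulty in passing from a quotient of $G$ to $G$ lies in defining the kernel. This is usually done through finite verbal width, which holds for example in polycyclic groups \cite{SegalWords} and, for the commutator word, in finitely generated groups of derived length three \cite{Rh}. Some hypothesis is needed, since free groups have decidable Diophantine problem \cite{Mak}.

We now state the results. Say that the abelianization of a group $H$ \emph{virtually splits} if $H$ has an abelian subgroup $C$ with $|H:CH'|<\infty$.

\begin{stated}{t:main}
Let $G$ be a finitely generated virtually solvable group. If the abelianization of some finite index subgroup of $G$ does not virtually split, then $\D(G)$ is undecidable.
\end{stated}

For nilpotent $G$ the hypothesis says exactly that $G$ is not virtually abelian. The hypothesis passes from a quotient of $G$ to $G$. In particular, for solvable groups, the undecidability criterion of \cite{GMO,CM} holds without its definability assumption. The theorem also applies to groups all of whose virtually nilpotent quotients are virtually abelian (Example \ref{ex}).

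The same method works one step down the derived series.

\begin{stated}{t:linear}
Let $G$ be a finitely generated virtually solvable group. If $G$ has a finite-dimensional representation over a field of characteristic zero whose image is not virtually metabelian, then $\D(G)$ is undecidable.
\end{stated}

For polycyclic quotients we obtain an interpretation as well.

\begin{stated}{t:poly}
Let $G$ be a finitely generated virtually solvable group with a virtually polycyclic quotient $\overline G$. Then there is a polycyclic group, e-interpretable in $G$, that maps onto a finite index subgroup of $\overline G$. If $\overline G$ is not virtually metabelian, or is virtually nilpotent but not virtually abelian, then the ring $\Z$ is e-interpretable in $G$.
\end{stated}

The proofs have two independent parts. In Section \ref{s:def} we define by equations, up to bounded powers, the kernels of suitable homomorphisms to abelian groups of finite rank. In Section \ref{s:tuples} we recover multiplication from the images of commuting elements. There need not be a bilinear commutator map, so the largest ring of scalars used in \cite{GMO} is not available. Instead we show that \emph{every} set of square integer matrices that contains all matrices of rank at most one, and contains only singular matrices, gives an undecidable problem (Theorem \ref{t:matrix}).

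This second part does not use solvability. Let $\D(G,\mathrm{ab})$ be the Diophantine problem in which unknowns may also be required to lie in $G'$.

\begin{stated}{t:ab}
Let $G$ be any finitely generated group whose abelianization does not virtually split. Then $\D(G,\mathrm{ab})$ is undecidable. If $G$ has finite commutator width, then so is $\D(G)$.
\end{stated}

The idea of encoding multiplication by commutation and abelian constraints is due to B\"uchi and Senger \cite{BS}. Ciobanu and Garreta \cite{CG} used it for non-abelian right-angled Artin groups and for hyperbolic groups with first Betti number $b_1\geq 2$. Ciobanu, Gray and Levine \cite{CGL} treated, among others, free-by-cyclic groups with non-trivial center and $b_1\geq3$. These three results are cases of Theorem \ref{t:ab}.

One would like to know whether $\D(G)$ is undecidable for every finitely generated solvable group that is not virtually abelian, as Noskov \cite{Nos} proved for the first-order theory. We do not settle this. Our theorems say nothing about the groups $O^+\rtimes O^*$ singled out in \cite{GMO}, or about the lamplighter group, which is listed as open in \cite{CM}. By Theorem \ref{t:poly}, a counterexample with a virtually polycyclic quotient that is not virtually abelian would yield a counterexample that is polycyclic and virtually metabelian.

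\section{Preliminaries}

\subsection{Interpretations by systems of equations}

We use the terminology of \cite[Section 2.1]{GMO}. A \emph{Diophantine formula} is an existentially quantified finite conjunction of atomic formulas. A set is \emph{e-definable} if such a formula, possibly with coefficients, defines it. A structure $\mathcal A$ is \emph{e-interpretable} in $\mathcal M$ if there is a map from an e-definable set in $\mathcal M$ onto $\mathcal A$ under which equality, the relations, and the graphs of the operations of $\mathcal A$ have e-definable preimages. This notion is transitive, and it gives a reduction of $\D(\mathcal A)$ to $\D(\mathcal M)$.

\subsection{Rings of algebraic integers}

Let $K$ be a number field with ring of integers $O_K$. We use two results.

\begin{theorem}\label{t:KP}
\begin{enumerate}
\item \textup{\cite{KP,ABHS}} The set $\Z$ is e-definable in $O_K$. Hence $\D(O_K)$ is undecidable.
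\item \textup{\cite[Chapter 4]{Sh}} The valuation ring of each finite prime of $K$ is e-definable in the field $K$.
\end{enumerate}
\end{theorem}

The next two lemmas are standard in kind; we include proofs.

\begin{lemma}\label{l:f}
For every $d$ there is a monic $f\in\Z[x]$ that has a root modulo every positive integer and whose irreducible factors all have degree greater than $d$.
\end{lemma}

\begin{proof}
Choose $k\geq3$ with $2^{k-3}>d$, and adjoin to $\Q$ the square roots of $k$ distinct primes. For each prime $p$, the squares have index at most $8$ in $\Q_p^\times$, so some subfield of degree $2^{k-3}$ embeds in $\Q_p$. Let $f$ be the product of the minimal polynomials of integral generators of all subfields of this degree. Then $f$ has a root in every $\Z_p$, and the Chinese remainder theorem applies.
\end{proof}

\begin{lemma}\label{l:sep}
Fix $K$ and $m\geq1$. No algorithm accepts all finite polynomial systems over $\Z$ that have a solution in $\Z$ and rejects all those that have no solution in $O_K[1/m]$.
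\end{lemma}

\begin{proof}
Let $S$ be a system over $O_K$, and take $f$ from Lemma \ref{l:f} with $d=[K:\Q]$. By Theorem \ref{t:KP}(2) we can add equations over $K$ saying that the unknowns of $S$ are integral at the primes dividing $m$. Write each auxiliary unknown as $y_1/y_2$, clear denominators, and add an equation $y_2y_3=f(y_4)$. This equation forces $y_2\neq0$. It can be solved in $O_K$ for every nonzero $y_2\in O_K$, because $y_2$ divides a positive integer. The resulting system $S_1$ has a solution in $O_K$ if $S$ does, and a solution of $S_1$ in $O_K[1/m]$ gives a solution of $S$ in $O_K$.

Let $(\omega_i)$ be an integral basis. Substituting $\sum x_i\omega_i$ for each unknown turns a polynomial of $S_1$ into $\sum P_i\omega_i$, where the $P_i$ are integer polynomials. Let $S_2$ consist of all the equations $P_i=0$. If $S_1$ is solvable in $O_K$, then $S_2$ is solvable in $\Z$. If $S_2$ is solvable in $O_K[1/m]$, then so is $S_1$. An algorithm as in the statement would therefore decide $\D(O_K)$.
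\end{proof}

\subsection{Solvable groups}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Modules over groups are right modules. The following facts can be found in \cite{LR} and, for (3), in \cite{SegalWords}.

\begin{theorem}\label{t:facts}
\begin{enumerate}
\item A polycyclic group is finitely presented, and its integral group ring is left and right Noetherian (Hall).
\item A virtually polycyclic group has a finite index subgroup that is an extension of a torsion-free nilpotent group by a free abelian group. A solvable linear group over an algebraically closed field has a triangularizable subgroup of finite index (Malcev).
\item In a polycyclic group the $e$-th powers, for fixed $e\geq1$, generate a subgroup of finite index, whose elements are products of boundedly many $e$-th powers (Romankov).
\item If $H$ is finitely generated nilpotent and $C\leq H$ satisfies $|H:CH'|<\infty$, then $|H:C|<\infty$.
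\end{enumerate}
\end{theorem}

We also need a form of Baer's correspondence \cite{Baer} that does not require division by $2$.

\begin{lemma}\label{l:baer}
Let a group $H$ act on a group $D$ of nilpotency class at most $2$. There are a $\Z H$-module $W$ and an $H$-equivariant map $\ell:D\to W$ such that:
\begin{enumerate}
\item $\ell(xy)=\ell(x)+\ell(y)$ whenever $x$ and $y$ commute;
\item $2W\subseteq\ell(D)$;
\item if $\ell(x_1)+\dots+\ell(x_n)=0$, then $x_1\cdots x_n\,x_n\cdots x_1=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Commutators in $D$ are central and bilinear, so $(x,c)(y,d)=(xy,\,cd[y,x])$ is a group law on $D\times D'$. The pairs $(c,c^{-2})$ with $c\in D'$ form a central $H$-invariant subgroup. Let $W$ be the quotient and $\ell(x)$ the class of $(x,1)$. The elements $(1,c)$ are central, and
\[
(x,1)(y,1)=(y,1)(x,1)\,([x,y],[x,y]^{-2}),
\]
so $W$ is abelian. Property (1) is clear. For (2), the class of $(x,c)^2=(x^2,c^2)$ is $\ell(x^2c)$. For (3), put $p=x_1\cdots x_n$ and $c=\prod_{i<j}[x_i,x_j]$. The product of the $(x_i,1)$ is $(p,c^{-1})$, so the hypothesis gives $p^2=c$. Since $x_n\cdots x_1=pc^{-1}$, the claim follows.
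\end{proof}

\section{Linearly dependent tuples and rings of algebraic integers}\label{s:tuples}

Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\Q^r$. Vectors are columns, and an $r$-tuple of vectors is identified with a square matrix.

\begin{theorem}\label{t:matrix}
Let $B$ be a group with $\Z^r\leq B\leq\Z[1/m]^r$. Let $\Omega\subseteq B^r$ be any relation such that
\begin{enumerate}
\item $(n_1u,\dots,n_ru)\in\Omega$ for all $u\in B$ and $n_1,\dots,n_r\in\Z$;
\item every tuple in $\Omega$ is linearly dependent.
\end{enumerate}
Then it is undecidable whether a finite system of equations in the language of $\B=(B;+,\Omega,\varepsilon_1,\dots,\varepsilon_r)$ has a solution in $\B$.
\end{theorem}

For a nonzero row vector $z$ over an extension field and $r\times r$ matrices $X,Y,Z$, let $T_z(X,Y,Z)$ be the condition
\[
z\wedge zX=z\wedge zY=z\wedge zZ=0,\qquad zXY=zZ .
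\]
It says that $z$ is a common left eigenvector, and that the third eigenvalue is the product of the first two. The theorem will follow from the next statement.

\begin{proposition}\label{p:mult}
Under the hypotheses of Theorem \ref{t:matrix} there are a number field $K$, a nonzero row vector $z$ over $K$, and Diophantine formulas $\Phi_1,\dots,\Phi_h$ of $\B$ in matrix variables $X,Y,Z$, such that
\begin{enumerate}
\item each $\Phi_i(X,Y,Z)$ implies $T_z(X,Y,Z)$;
\item for all $a,b\in\Z$ the triple $(aI,bI,abI)$ satisfies some $\Phi_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Denote by a star a nonprincipal ultrapower over $\mathbb N$ of the field $\Q$ with predicates for $\Z$, $B$ and $\Omega$. It is an $\aleph_1$-saturated elementary extension. Let $F$ be an algebraic closure of the field $\Q^*$. For a countable unital subring $A\subseteq\Z^*$ put
\[
B_A=B^*\cap\Frac(A)^r .
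\]
This is a countable $A$-module containing $A^r$, and every countable subset of $B^*$ lies in some $B_A$.

A \emph{morphism with base $A$} is a map $\beta:B_A\to B^*$ that preserves every Diophantine formula in the language of $\B$. Here formulas are evaluated in $\B^*$. A morphism is additive and fixes the $\varepsilon_i$. An \emph{extension} of $\beta$ is a morphism whose base contains $A$ and which agrees with $\beta$ on $B_A$.

Any map on a countable subset of $B^*$ that preserves Diophantine formulas extends to such a map on any larger countable set. Indeed, to add an element $v$, take the Diophantine formulas that $v$ satisfies over the domain and apply the map to their parameters. The resulting set of formulas is finitely satisfiable, so it is realized by saturation. We send $v$ to a realization.

\medskip\noindent\emph{Step 1: a finite-dimensional space of functions.}
Let $\beta$ be a morphism and $u\in B_A$. Any $r$ vectors of $\beta(Au)$ form a tuple in $\Omega^*$, so the $\Q^*$-span of $\beta(Au)$ has dimension less than $r$. Let $s$ be the largest dimension that occurs as $\beta$ and $u$ vary. Fix $u$, elements $a_1,\dots,a_s\in\Z^*$, and independent vectors $w_1,\dots,w_s$, such that some morphism satisfies
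\[
u\in B_A,\qquad a_k\in A,\qquad \beta(a_ku)=w_k\quad(1\leq k\leq s).
\]
Call such morphisms \emph{admissible}. Since $s<r$, we can fix a nonzero row vector $\xi$ over $\Q^*$ with $\xi w_k=0$ for all $k$.

We use the perturbation argument familiar from the theory of locally linearly dependent operators \cite{BrS}. Let $\beta$ be admissible and $a\in A$. By maximality of $s$ we have $\beta(au)=\sum c_kw_k$ with $c_k\in\Q^*$. For $v\in B_A$ put $y=\beta(av)-\sum c_k\beta(a_kv)$. For $t\in\Z$,
\[
\beta(a(u+tv))-\sum_k c_k\beta(a_k(u+tv))=ty .
\]
The span of $\beta(A(u+tv))$ has dimension at most $s$, so
\[
y\wedge\bigl(w_1+t\beta(a_1v)\bigr)\wedge\dots\wedge\bigl(w_s+t\beta(a_sv)\bigr)=0
\]
for all integers $t\neq0$. The left side is a polynomial in $t$, so it also vanishes at $t=0$. Thus $y$ is in the span of the $w_k$, and $\xi y=0$.

Let $U_\beta$ be the $F$-space of functions $B_A\to F$ spanned by the maps $v\mapsto\xi\beta(av)$, $a\in A$. We have shown that the $s$ maps with $a=a_k$ already span it. It is nonzero, because $\xi\neq0$ and $\beta$ fixes the $\varepsilon_i$.

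\medskip\noindent\emph{Step 2: field embeddings.}
The ring $A$ acts on $U_\beta$ by $(a\psi)(v)=\psi(av)$. Let $E_\beta\subseteq\End_F(U_\beta)$ be the commutative $F$-algebra spanned by its image. Choose an admissible $\beta_0$, with base $A_0$, for which $(\dim U_{\beta_0},\dim E_{\beta_0})$ is lexicographically maximal.

Let $\beta$ be an extension of $\beta_0$. By Step 1, restriction is an $A_0$-equivariant surjection $U_\beta\to U_{\beta_0}$. By maximality it is an isomorphism, and it identifies $E_\beta$ with $E_{\beta_0}$. The algebra $E_{\beta_0}$ has a common eigenvector. Hence there are $\theta_1,\dots,\theta_s\in F$ such that, for \emph{every} extension $\beta$ of $\beta_0$, the function
\[
\psi_\beta(v)=\sum_k\theta_k\,\xi\beta(a_kv)
\]
is nonzero and satisfies
\[
\psi_\beta(av)=\iota_\beta(a)\psi_\beta(v)\qquad(a\in A,\ v\in B_A)
\]
for a unital ring homomorphism $\iota_\beta:A\to F$. These homomorphisms are compatible with extensions. Their values lie in the field $\Q^*(\theta_1,\dots,\theta_s)$, which has some finite degree $d$ over $\Q^*$.

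We claim that $\iota_\beta$ is injective. Take $f$ from Lemma \ref{l:f} for this $d$. Its irreducible factors remain irreducible over $\Q^*$. If $0\neq a\in A$, then $ab=f(c)$ for some $b,c\in\Z^*$. After extending $\beta$ we may assume that $b,c\in A$. Then $\iota_\beta(a)\iota_\beta(b)=f(\iota_\beta(c))\neq0$, as claimed.

Extend $\iota_\beta$ to $\Frac(A)$ and apply it to vectors and matrices entrywise. Let $\zeta$ be the row vector with entries $\psi_{\beta_0}(\varepsilon_i)$. Clearing the denominators of $v$ shows that
\begin{equation}\label{e:psi}
\psi_\beta(v)=\zeta\,\iota_\beta(v)\qquad(v\in B_A).
\end{equation}
In particular $\zeta\neq0$.

\medskip\noindent\emph{Step 3: composing morphisms.}
Expand the language of $\B^*$ by the operations $v\mapsto av$ for $a\in A_0$. Call a morphism $\sigma$ with base $A\supseteq A_0$ \emph{strong} if it preserves the Diophantine formulas of the expanded language. Then $\sigma$ is $A_0$-linear and fixes the $\varepsilon_i$, so it fixes $B_{A_0}$ pointwise. For $a\in A$ let $\sigma[a]$ be the matrix with columns $\sigma(a\varepsilon_i)$.

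Take finitely many strong morphisms. Choose an extension $\beta$ of $\beta_0$, with base $A_1$, whose domain contains all their images. Let $\sigma$ be one of them. Then $\beta\sigma$ is again an extension of $\beta_0$. Moreover $\psi_{\beta\sigma}=\psi_\beta\circ\sigma$, because $\sigma$ commutes with multiplication by the $a_k$. Evaluating at the vectors $a\varepsilon_i$ and using \eqref{e:psi} on both sides, we obtain
\[
\zeta\,\iota_\beta(\sigma[a])=\iota_{\beta\sigma}(a)\,\zeta .
\]
Now $\iota_{\beta\sigma}$ is multiplicative. So $z=\zeta$ solves the system obtained by applying $\iota_\beta$ to the coefficients of the homogeneous equations
\begin{equation}\label{e:T}
T_z(\sigma[a],\sigma[b],\sigma[ab])\qquad(a,b\text{ in the base of }\sigma),
\end{equation}
simultaneously for all the chosen $\sigma$. Since $\iota_\beta$ is a field embedding, the equations \eqref{e:T} themselves have a common nonzero solution in an extension field of $\Frac(A_1)$. By the Nullstellensatz they have one over $F$.

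Each strong $\sigma$ thus defines, by \eqref{e:T}, a Zariski closed subset of $\mathbb P^{r-1}(F)$, and any finitely many of these sets meet. The space is Noetherian, so a single nonzero $z$ satisfies \eqref{e:T} for all strong $\sigma$. Fix it.

\medskip\noindent\emph{Step 4: return to the standard model.}
The entries of $z$ lie in a finite extension $\Q^*[x]/(p)$. Hence $T_z$ is a first-order condition with finitely many parameters from $\Q^*$.

Let $a,b\in\Z^*$. Suppose that $(X,Y,Z)$ satisfies every Diophantine formula of the expanded language that is true of $(aI,bI,abI)$. The extension argument at the start of the proof also applies to this language, because $A_0$ is countable. So $(X,Y,Z)=(\sigma[a],\sigma[b],\sigma[ab])$ for a strong $\sigma$, and $T_z(X,Y,Z)$ holds. By saturation, a single Diophantine formula true of $(aI,bI,abI)$ implies $T_z$. There are only countably many formulas. By saturation again, finitely many of them suffice for all pairs $a,b\in\Z^*$.

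These formulas involve finitely many multipliers from $A_0$. Consider the assertion that there exist integer values of the multipliers, an irreducible $p$ of the given degree, and a nonzero $z$ over the field defined by $p$, for which (1) and (2) hold. This is a first-order sentence. It is true in the ultrapower, hence in the standard model. Multiplication by a fixed ordinary integer is expressible by addition, so we obtain formulas in the language of $\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:matrix}]
Write a polynomial system $S$ over $\Z$ using only equations $x=1$, $x+y=w$ and $xy=w$, with every unknown occurring in an equation of the last kind. Replace each unknown by a matrix of unknowns, and replace the equations by $X=I$, $X+Y=W$ and $\Phi_i(X,Y,W)$. Allowing every choice of $i$ for each product gives finitely many systems over $\B$.

If $S$ has an integer solution, scalar matrices solve one of these systems. Conversely, suppose that one of them has a solution. The eigenvalues of its matrices on $z$ then solve $S$ in $K$. They are eigenvalues of matrices over $\Z[1/m]$, so they lie in $O_K[1/m]$. A decision procedure for $\B$ would therefore contradict Lemma \ref{l:sep}.
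\end{proof}

\begin{theorem}\label{t:ab}
Let $G$ be any finitely generated group whose abelianization does not virtually split. Then $\D(G,\mathrm{ab})$ is undecidable. If $G$ has finite commutator width, then so is $\D(G)$.
\end{theorem}

\begin{proof}
Let $\alpha:G\to\Z^r$ be the map onto $G/G'$ modulo torsion, and let $e$ be the order of that torsion subgroup. Then $\alpha(x)=\alpha(y)$ if and only if $(x^{-1}y)^e\in G'$. Let $\Omega$ be the set of images of $r$-tuples of pairwise commuting elements. Powers of one element commute, which gives condition (1) of Theorem \ref{t:matrix}. The hypothesis gives condition (2). The map $\alpha$ is an e-interpretation of $\B$ in $G$ with a predicate for $G'$. If the commutator width is finite, this predicate is e-definable in $G$.
\end{proof}

\section{Diophantine problems in solvable groups}

\subsection{Almost e-definable subgroups}\label{s:def}

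\begin{definition}
For subgroups $P,N$ of a group $G$, write $P\prec N$ if there are a set $X\subseteq N$, e-definable in $G$, and an integer $e\geq1$ such that $x^e\in X$ for all $x\in P$. We call $L$ \emph{almost e-definable} if $L\prec L$, and we denote a corresponding set by $X_L$.
\end{definition}

The exponent $e$ can be replaced by any multiple, so we always use one exponent for finitely many such relations. It follows that $P\prec N_1$ and $P\prec N_2$ imply $P\prec N_1\cap N_2$. A subgroup of finite index $n$ is almost e-definable: take for $X$ the set of $n!$-th powers in $G$.

Throughout this subsection we assume the following.
\begin{quote}
$(\dagger)$ $H$ is a finitely generated solvable subgroup of $G$, and $L$ is a normal subgroup of $H$. Both are almost e-definable in $G$. Further, $V$ is a finite-dimensional $\Q H$-module on which $LH'$ acts trivially, and $\alpha:L\to V$ is a homomorphism with $\alpha(x^h)=\alpha(x)h$ for all $x\in L$, $h\in H$.
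\end{quote}

\begin{proposition}\label{p:def}
Under $(\dagger)$ we have $L'\prec\ker\alpha$.
\end{proposition}

\begin{proof}
Over a suitable number field $K$, the space $V\otimes K$ is a direct sum of common generalized eigenspaces of $H$. It suffices to treat the components of $\alpha$ separately. So assume that $V$ is a $K$-space on which $h$ acts as $\lambda(h)=\chi(h)u(h)$. Here $\chi:H\to K^\times$ and $u$ are homomorphisms, and $u(H)$ is abelian and unipotent.

Let $g_1,\dots,g_d$ be a generating set of $H$ closed under inverses. Let $R\subseteq\End_K(V)$ be the $O_K$-algebra generated by $u(H)$. It is generated by the commuting nilpotent elements $u(g_i)-1$, so it is commutative and has a finite $\Z$-basis $(\omega_\nu)$. The space $V$ is a module over the group ring $RH$. Let $J$ be the left ideal of $RH$ generated by the elements
\[
c\,(g_i-\lambda(g_i)),\qquad c\in O_K\cap\chi(g_i)^{-1}O_K,\quad 1\leq i\leq d .
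\]
Finitely many of these elements, say $\rho_1,\dots,\rho_k$, generate $J$. Each of them annihilates $V$.

Let $\mathfrak p_1,\dots,\mathfrak p_l$ be the primes of $K$ at which some value of $\chi$ is not a unit. Choose $t_j$ among the $g_i$ so that $\chi(t_j)$ has positive valuation at $\mathfrak p_j$, and put $t_0=1$.

\medskip\noindent\emph{Step 1: for each $y\in L$ and all sufficiently large $n$,}
\begin{equation}\label{e:J}
y-1\in\sum_{j=0}^{l}J\,t_j^{-n}.
\end{equation}
The right side is an $O_K$-module, so membership can be checked after localizing at each prime $\mathfrak p$. Put $t=t_j$ if $\mathfrak p=\mathfrak p_j$, and $t=1$ otherwise. Let $v(h)$ be the valuation of $\chi(h)$ at $\mathfrak p$. If $v(h)\leq v(t^n)$, then $\widehat h=\lambda(t^nh^{-1})\,h$ belongs to $R_{\mathfrak p}H$. If this inequality holds for both $h$ and $hg_i$, then
\[
\widehat{hg_i}-\widehat h=\lambda\bigl(t^n(hg_i)^{-1}\bigr)\,h\,(g_i-\lambda(g_i))\in J_{\mathfrak p},
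\]
because $c=\chi(t^n(hg_i)^{-1})$ and $c\chi(g_i)$ are both integral at $\mathfrak p$.

Consider the path in the Cayley graph that runs through $t^n,\dots,t,1$, then follows a fixed word for $y$, and then runs through $y,yt,\dots,yt^n$. Since $\lambda(y)=1$, the inequality $v\leq v(t^n)$ holds along the whole path for large $n$. Summing along the path gives $yt^n-t^n\in J_{\mathfrak p}$. Only $\mathfrak p_1,\dots,\mathfrak p_l$ impose a lower bound on $n$, so \eqref{e:J} follows.

\medskip\noindent\emph{Step 2: induction along a series.}
Refine the derived series of $L'$ using
\[
L^{(i+1)}\geq\gamma_3(L^{(i)})\geq L^{(i+2)}\qquad(i\geq0).
\]
The series reaches $1$, and $1\prec\ker\alpha$. Let $P\geq Q$ be consecutive terms, and suppose that $Q\prec\ker\alpha$ by means of a set $X$. It is enough to prove that $P\prec\ker\alpha$. Let $e$ be a common exponent for $X$, $X_L$ and $X_H$.

For the first kind of step put $D=L^{(i)}/\gamma_3(L^{(i)})$, and for the second put $D=L^{(i+1)}/L^{(i+2)}$. In both cases $D$ has class at most $2$, and $P/Q$ is a central subgroup of $D$ generated by some elements $x^{-1}x^y$ with $x\in D$ and $y\in L$. Take $W$ and $\ell$ from Lemma \ref{l:baer}, and write $\ell$ also for its composite with reduction modulo $Q$. For these generators, part (1) of the lemma gives $\ell(x^{-1}x^y)=\ell(x)(y-1)$. Therefore
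\[
\ell(p)\in\sum_{y\in L}W(y-1)\qquad\text{for all }p\in P .
\]

Fix $p\in P$. Only finitely many $y$ occur in such an expression, so \eqref{e:J} gives
\[
\ell(p)\otimes1\in\sum_{i,j}(W\otimes_{\Z}R)\,\rho_i\,t_j^{-n}
\]
for some $n$ divisible by $e$. Multiply by $2e$ and use Lemma \ref{l:baer}(2). We obtain
\begin{equation}\label{e:lin}
\ell(z)\otimes1=\sum_{i,j,\nu}\bigl(\ell(x_{ij\nu})\otimes\omega_\nu\bigr)\rho_i\,h_j .
\end{equation}
Here $z=p^{2e}\in X_L$ and $h_j=t_j^{-n}\in X_H$. Each $x_{ij\nu}$ is the $e$-th power of an element of the preimage of $D$, so it lies in $X_L$.

Move all terms of \eqref{e:lin} to one side and take the coefficient of a basis element $\omega_\mu$. This gives a relation
\[
\ell(w_1)+\dots+\ell(w_q)=0,
\]
where each $w_a$ is $z^{\pm1}$ or $(x_{ij\nu}^{\pm1})^{gh_j}$ with a constant $g\in H$. As words in the variables $z,\mathbf x,\mathbf h$, the $w_a$ are determined by $\mu$, the $\rho_i$ and the basis of $R$. They do not depend on $p$ or $n$. Put $\Pi_\mu=w_1\cdots w_q\,w_q\cdots w_1$. By Lemma \ref{l:baer}(3), the value of $\Pi_\mu$ lies in $Q$. Hence $p^{2e}$ belongs to the e-definable set
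\[
X^+=\bigl\{z\in X_L:\ \exists\,x_{ij\nu}\in X_L\ \ \exists\,h_j\in X_H\ \text{ such that }\ \Pi_\mu(z,\mathbf x,\mathbf h)^e\in X\text{ for all }\mu\bigr\}.
\]

It remains to check that $X^+\subseteq\ker\alpha$. Let $z\in X^+$, with any witnesses. All the $w_a$ lie in $L$, and $0=\alpha(\Pi_\mu^e)=2e\sum_a\alpha(w_a)$ for each $\mu$. So \eqref{e:lin} holds in $V\otimes_{\Z}R$ with $\alpha$ in place of $\ell$. Apply the $RH$-linear map $V\otimes_{\Z}R\to V$ given by the action of $R$. The $\rho_i$ annihilate $V$, so $\alpha(z)=0$.
\end{proof}

The kernel of $\alpha$ itself need not be almost e-definable, as a projection $\Z^2\to\Z$ shows. We therefore pass to a smaller kernel.

\begin{corollary}\label{c:def}
Assume $(\dagger)$, and let $H/L$ be polycyclic. Then $\alpha$ factors, by a linear map, through a homomorphism $\alpha_1:L\to V_1$ that satisfies $(\dagger)$ and has the following properties.
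\begin{enumerate}
\item The subgroup $\ker\alpha_1$ is almost e-definable.
\item The image $\alpha_1(L)$ is a finitely generated $\Z H$-module that spans $V_1$.
\item If $\alpha(L)$ is a finitely generated group, then so is $\alpha_1(L)$. If $H$ acts trivially on $V$, then it acts trivially on $V_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $\alpha(L)$ spans $V$. Put $\Lambda=\Z[H/L]$ and $M=L/L'$. By Theorem \ref{t:facts}(1), $M$ is a Noetherian $\Lambda$-module, and the annihilator $\mathfrak a$ of $V$ in $\Lambda$ has the form $\Lambda a_1+\dots+\Lambda a_k$. Let $V_1=(M/M\mathfrak a)\otimes\Q$, with the natural map $\alpha_1$. The ring $\Lambda/\mathfrak a$ embeds in $\End(\alpha(L))\subseteq\End_{\Q}(V)$, and $M/M\mathfrak a$ is finitely generated over it. This gives everything except (1).

The torsion subgroup of $M/M\mathfrak a$ is a finitely generated module, so it has finite exponent $e_0$. By Proposition \ref{p:def} there is a set $X$ witnessing $L'\prec\ker\alpha_1$. Let $e$ be a common exponent for $X$ and $X_L$. Fix a product $w(x_1,\dots,x_k)$ of conjugates of the $x_i^{\pm1}$ by constants from $H$ that induces the map $\sum x_ia_i$ on $M$. Consider the e-definable set
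\[
\bigl\{z\in X_L:\ \exists\,x_1,\dots,x_k\in X_L\ \ (w(\mathbf x)^{-1}z)^e\in X\bigr\}.
\]
It lies in $\ker\alpha_1$, because $\mathfrak a$ annihilates $V_1$. If $y\in\ker\alpha_1$, then $y^{e_0}\equiv w(y_1,\dots,y_k)$ modulo $L'$ for some $y_i\in L$. So $y^{e_0e}$ belongs to the set, with witnesses $x_i=y_i^e$.
\end{proof}

\subsection{The splitting argument}

\begin{proposition}\label{p:split}
Let $G$ be finitely generated. Assume $(\dagger)$, with $H/L$ polycyclic and $V$ spanned by $\alpha(L)$. If no abelian subgroup of $L$ has an image that spans $V$, then $\D(G)$ is undecidable.
\end{proposition}

\begin{proof}
The hypothesis passes to the map $\alpha_1$ of Corollary \ref{c:def}. So we may assume that $N=\ker\alpha$ is almost e-definable and that $\alpha(L)$ is a finitely generated $\Z H$-module. Let $r=\dim V$, and let $e$ be a common exponent for $X_L$ and $X_N$. For $x,y\in L$,
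\begin{equation}\label{e:eq}
\alpha(x)=\alpha(y)\iff(x^{-1}y)^e\in X_N .
\end{equation}

Let $B$ be the group generated by $\alpha(X_L)$. The set $\alpha(X_L)$ contains $e\alpha(L)$, which has index at most $e^r$ in $\alpha(L)$. Hence $B=\alpha(Y)$, where $Y\subseteq L$ is the e-definable set of products of $e^r$ elements of $X_L$. Choose a basis of $V$ inside $B$. Since $H$ and the module $\alpha(L)$ are finitely generated, in this basis $\Z^r\leq B\leq\Z[1/m]^r$ for some $m$.

Let $\Omega$ consist of the tuples $(v_1,\dots,v_r)\in B^r$ for which there are pairwise commuting $x_i\in X_L$ with $\alpha(x_i)=ev_i$. Such tuples are linearly dependent by hypothesis. If $u=\alpha(x)\in B$, the elements $x^{en_i}$ show that $(n_1u,\dots,n_ru)\in\Omega$. By \eqref{e:eq}, the map $\alpha:Y\to B$ is an e-interpretation of $\B$ in $G$. Theorem \ref{t:matrix} completes the proof.
\end{proof}

\begin{theorem}\label{t:main}
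Let $G$ be a finitely generated virtually solvable group. If the abelianization of some finite index subgroup of $G$ does not virtually split, then $\D(G)$ is undecidable.
\end{theorem}

\begin{proof}
Let $H_0$ be such a subgroup, and let $H\leq H_0$ be solvable of finite index. If $CH'$ has finite index in $H$, then $CH_0'$ has finite index in $H_0$. So the abelianization of $H$ does not virtually split either. Apply Proposition \ref{p:split} with $L=H$ and $V=(H/H')\otimes\Q$.
\end{proof}

By Theorem \ref{t:facts}(4), the hypothesis holds whenever $G$ has a virtually nilpotent quotient that is not virtually abelian. It holds more widely.

\begin{example}\label{ex}
Let $\Lambda=\mathbb F_p[s^{\pm1},t^{\pm1}]$, and let $\Gamma$ be generated by the affine maps $x\mapsto sx+1$ and $x\mapsto tx$ of $\Lambda$. Since $\Gamma'$ is a torsion group, every virtually nilpotent quotient of $\Gamma$ is virtually abelian.

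Suppose that two elements of $\Gamma$ with multiplicatively independent linear parts $u,v$ commute. They have a common fixed point in $\mathbb F_p(s,t)$. It lies in $\Lambda$, because $1-u$ and $1-v$ are coprime. After setting $t=1$, one of the two elements becomes a nontrivial power of $x\mapsto sx+1$. The only fixed point of such a power is $1/(1-s)\notin\mathbb F_p[s^{\pm1}]$, a contradiction. So the abelianization of $\Gamma$ does not virtually split.
\end{example}

\subsection{Groups with linear quotients}

\begin{theorem}\label{t:linear}
Let $G$ be a finitely generated virtually solvable group. If $G$ has a finite-dimensional representation over a field of characteristic zero whose image is not virtually metabelian, then $\D(G)$ is undecidable.
\end{theorem}

\begin{proof}
Let $\pi$ be the representation. By Theorem \ref{t:facts}(2) we may assume that $\pi(H)$ is upper triangular for a solvable subgroup $H$ of finite index. Then $\pi(H')$ is unitriangular and not abelian. The entries of $\pi(H)$ generate a finitely generated domain over $\Q$. By the Nullstellensatz, this domain has a homomorphism to a number field under which a given nontrivial element of $\pi(H'')$ stays nontrivial. So we may also assume that the entries lie in a number field.

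Apply Corollary \ref{c:def} to $H\to(H/H')\otimes\Q$. We obtain an almost e-definable subgroup $N$ containing $H'$ with some finite index $n$. The set $\{x^n:x\in X_N\}$ then shows that $L=H'$ is almost e-definable.

Let $\mathfrak n$ be the Lie algebra over $\Q$ generated by $\log\pi(L)$. It is finite-dimensional, nilpotent and not abelian. Put $V=\mathfrak n/[\mathfrak n,\mathfrak n]$, and let $\alpha(x)$ be the class of $\log\pi(x)$. By the Baker--Campbell--Hausdorff formula, $\alpha$ is a homomorphism. It is equivariant for conjugation by $H$, and its image spans $V$. Thus $L$ acts trivially on $V$, and $(\dagger)$ holds.

A subset of $\mathfrak n$ that spans $V$ generates $\mathfrak n$. Commuting unitriangular matrices have commuting logarithms, so no abelian subgroup of $L$ has an image that spans $V$. Proposition \ref{p:split} applies.
\end{proof}

\subsection{Groups with polycyclic quotients}

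\begin{theorem}\label{t:poly}
Let $G$ be a finitely generated virtually solvable group with a virtually polycyclic quotient $\overline G$. Then there is a polycyclic group, e-interpretable in $G$, that maps onto a finite index subgroup of $\overline G$. If $\overline G$ is not virtually metabelian, or is virtually nilpotent but not virtually abelian, then the ring $\Z$ is e-interpretable in $G$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:facts}(2) there is a solvable subgroup $H$ of finite index whose image in $\overline G$ is an extension of a torsion-free nilpotent group by a free abelian group. The upper central series of the nilpotent part gives normal subgroups
\[
H=N_0\geq N_1\geq\dots\geq N_s=\ker(H\to\overline G)
\]
whose factors are free abelian of finite rank and are centralized by $H'$. If $\overline G$ is virtually nilpotent, choose $H$ with torsion-free nilpotent image and take a central series.

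We construct almost e-definable subgroups $L_i\leq N_i$, normal in $H$, with $H/L_i$ torsion-free and polycyclic. Put $L_0=H$. Given $L_i$, apply Corollary \ref{c:def} to $L_i\to(N_i/N_{i+1})\otimes\Q$ and put $L_{i+1}=\ker\alpha_1$. Then $L_{i+1}\leq N_{i+1}$, and $L_i/L_{i+1}$ is free abelian of finite rank. In the virtually nilpotent case this factor is central, so $H/L_s$ is nilpotent.

Let $e$ be a common exponent for $X_H$ and $X_{L_s}$. Let $\Gamma$ be the subgroup of $H/L_s$ generated by the image of $X_H$. That image contains all $e$-th powers. By Theorem \ref{t:facts}(3), $\Gamma$ has finite index and, for some $k$, is the image of the e-definable set of products of $k$ elements of $X_H$. Since $H/L_s$ is torsion-free, elements $x,y\in H$ have the same image if and only if $(x^{-1}y)^e\in X_{L_s}$. Hence $\Gamma$ is e-interpretable in $G$. It maps onto a finite index subgroup of $\overline G$ because $L_s\leq N_s$.

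Under either additional hypothesis, $\Gamma$ is polycyclic and not virtually metabelian, or nilpotent and not virtually abelian. In both cases a ring of algebraic integers is e-interpretable in $\Gamma$, by the theorems of \cite{GMO} recalled in the introduction. Theorem \ref{t:KP}(1) and transitivity finish the proof.
\end{proof}

\end{document}
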